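\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}

\title[A short proof of the correlation-dimension drop]{A short proof of the correlation-dimension drop for quartic Salem Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheng, Fang, Ma and Zhang that the Bernoulli convolution $\nu_{\beta^{-1}}$ has correlation dimension below one when $\beta$ is a quartic Salem number. A single fixed algebraic multiplier attaches a frequency to each word in the letters $0,\pm1$. The Fourier transform near that frequency is bounded below in terms of a quadratic cost of the word, which involves only a rotation of the plane. First returns of the rotation produce exponentially many words of small cost, and their frequencies make the $s$-energy infinite for some $s<1$. Collision probabilities, toral dynamics, norm separation and entropy are not needed.
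\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

For $0<r<1$, the Bernoulli convolution $\nu_r$ is the distribution of $\sum_{j\ge0}\pm r^j$, with independent fair signs; see \cite{PSS} for background. Its $s$-energy and its correlation dimension are
\begin{gather*}
 I_s(\nu_r)=\iint|x-y|^{-s}\,d\nu_r(x)\,d\nu_r(y),\\
 D_2(\nu_r)=\sup\bigl(\{0\}\cup\{s\in(0,1):I_s(\nu_r)<\infty\}\bigr).
\end{gather*}

A quartic Salem number is an algebraic integer $\beta>1$ of degree four with conjugates $\beta,\beta^{-1},\zeta,\bar\zeta$, where $|\zeta|=1$. Two such numbers lie in the overlapping range $(1,2)$. They are roots of $X^4-X^3-X^2-X+1$ and $X^4-2X^3+X^2-2X+1$. Our purpose is to give a simpler proof of the following result of Cheng, Fang, Ma and Zhang \cite[Theorem~1.1]{CFMZ}.

\begin{theorem}[Main theorem]\label{thm:main}
Every quartic Salem number $\beta\in(1,2)$ satisfies
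\[
 D_2(\nu_{\beta^{-1}})<1.
\]
\end{theorem}

Write $\nu=\nu_{\beta^{-1}}$ and normalize its Fourier transform as
\[
 \Phi(t)=\int e^{i\pi tx}\,d\nu(x)=\prod_{j\ge0}\cos(\pi t\beta^{-j}).
\]
The only result quoted in the proof is the Fourier formula for the energy of a compactly supported measure \cite[Lemma~12.12]{Mattila}. For $0<s<1$ there is a constant $\kappa_s>0$ such that
\begin{equation}\label{eq:energy}
 I_s(\nu)=\kappa_s\int_\RR|\Phi(t)|^2\,|t|^{s-1}\,dt,
\end{equation}
where both sides may be infinite.

\subsection{Previous results}

Erd\H{o}s \cite{Erdos} used the integrality of traces to show that $\Phi$ does not tend to zero at Pisot parameters in $(1,2)$. At a Salem parameter the trace has an oscillating term, which can be made small by a suitable algebraic multiplier \cite[Chapter~III]{Salem}.

Three recent works treat the quartic case. The manuscript \cite[Theorem~5.1]{OpenAI} proves that $\nu$ is singular. It uses multipliers $\prod_h(\beta^{k_h}-\beta^{-k_h})$ with more and more factors, and controls the loss in the cosine product as the multiplier changes.

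The original proof of Theorem~\ref{thm:main} in \cite{CFMZ} passes from $D_2$ to exact collision probabilities, and from these to an integral over a four-dimensional torus. It then builds real sequences, called packets, by repeated delayed differences, and places many copies of one packet along an orbit. Each difference requires Taylor estimates for $-\log\cos^2$ on two cores and a gap, control of the tails, and a new bound for the distance to the zeros of the cosine.

The sequel \cite{CFMZ2} proves the stronger inequality $\dim_{\mathrm H}\nu<1$. It retains the iterated differences and their estimates, and concludes with a Riesz product, an entropy inequality, norm separation of atoms and a covering argument.

\subsection{Words and their quadratic cost}

Our simplification is to finish with the arithmetic and the cosine before any iteration begins. We fix one multiplier $\alpha$ and one integer $T$, and put $\omega=\zeta^{-T}$. For a word $c\in\{0,\pm1\}^n$ with partial sums $z_p=\sum_{q\le p}c_q\omega^q$ of modulus at most $3$, we prove
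\[
 |\Phi(t)|^2\ge\exp\Bigl(-C_0-C_0\sum_{p=1}^n|z_p|^2\Bigr)
 \quad\text{for $t$ near }\alpha\sum_{q=1}^nc_q\beta^{T(n-q)}.
\]
What remains is a counting problem for a rotation. It involves no tails and no zeros of the cosine. Since the cost $\sum|z_p|^2$ is a squared Euclidean norm, the triangle inequality replaces the Taylor estimates. Taking \emph{first} return times as delays makes the two copies in each difference disjoint automatically. Finally, the resulting frequencies go directly into \eqref{eq:energy}, which replaces both the torus argument of \cite{CFMZ} and the entropy argument of \cite{CFMZ2}.

Several ideas are borrowed. Differencing at return times, so that the gain in the oscillating term outgrows a cost that doubles, is the mechanism of both \cite[Sections~4--5]{CFMZ} and \cite[Section~5]{OpenAI}. Placing many copies while steering their phases comes from \cite[Lemma~3.3 and Proposition~3.4]{CFMZ}. Our $\alpha$ is a multiplier of the form used in \cite{OpenAI}, with only two factors; the second acts like the preparatory difference in \cite[Section~5]{CFMZ}. Splitting an orbit into a summable part and a rotating part is also familiar from the work of Lindenstrauss and Schmidt \cite{LS}. The proof of Theorem~\ref{thm:main} assumes no result from these papers.

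\subsection{Scope and organization}

The proof needs neither computation nor the list of the two parameters. We do not reprove the computer-assisted bounds of \cite[Theorem~1.2]{CFMZ}, and we make no assertion in higher degree.

Section~\ref{sec:fourier} proves the Fourier lower bound. Section~\ref{sec:returns} constructs words of small cost whose last partial sum is very small. Section~\ref{sec:main} concatenates them and proves Theorem~\ref{thm:main}.

\section{An algebraic seed and a Fourier lower bound}\label{sec:fourier}

Let $\|x\|$ denote the distance from $x$ to $\ZZ$. Being conjugate to $\beta$, the number $\zeta$ is not a root of unity, so its positive powers are dense in the unit circle. For $F\in\ZZ[X,X^{-1}]$, the number $F(\beta)$ is an algebraic integer, because $\beta$ and $\beta^{-1}$ are. It therefore has integer trace and does not lie in $\ZZ+\frac12$:
\begin{equation}\label{eq:trace}
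 F(\beta)+F(\beta^{-1})+2\Re F(\zeta)\in\ZZ,
 \qquad \|F(\beta)\|<\frac12.
\end{equation}

\begin{lemma}\label{lem:seed}
There are $\alpha\ge1$ and $\gamma\in\CC$ such that
\begin{gather}
 \alpha\beta^i\equiv-\alpha\beta^{-i}-2\Re(\gamma\zeta^i)\pmod{\ZZ}
 \qquad(i\in\ZZ),\label{eq:reflection}\\
 \sup_{i\ge0}\|\alpha\beta^{-i}\|+6|\gamma|<\frac12.\label{eq:seed}
\end{gather}
\end{lemma}

\begin{proof}
Put $K_a(X)=X^a-X^{-a}$. Fix $a\ge1$ with $|K_a(\zeta)|<1/4$, and let $\alpha_0=K_a(\beta)>0$. By \eqref{eq:trace} with $F=X^iK_a$, every $\|\alpha_0\beta^i\|$ is less than $1/2$, and the upper limit of these numbers as $i\to+\infty$ is at most $2|K_a(\zeta)|<1/2$. They tend to zero as $i\to-\infty$. Hence
\[
 \theta_0:=\sup_{i\in\ZZ}\|\alpha_0\beta^i\|<\frac12.
\]
For $b\ge1$ let $K=K_aK_b$, $\alpha=K(\beta)$ and $\gamma=K(\zeta)$. Since $K(X^{-1})=K(X)$, taking $F=X^iK$ in \eqref{eq:trace} gives \eqref{eq:reflection}. Moreover $|\gamma|\le|K_b(\zeta)|$, and for $i\ge0$,
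\[
 \|\alpha\beta^{-i}\|
 =\|\alpha_0\beta^{b-i}-\alpha_0\beta^{-b-i}\|
 \le\theta_0+\alpha_0\beta^{-b}.
\]
Thus \eqref{eq:seed} and $\alpha\ge1$ hold once $b$ is large and $\zeta^b$ is close to $1$.
\end{proof}

Fix these $\alpha$ and $\gamma$. By \eqref{eq:seed}, we can fix a large integer $T$ and a small $\eta>0$ such that $B:=\beta^T\ge3$ and
\begin{equation}\label{eq:theta}
 \theta:=\eta+\sup_{i\ge0}\|\alpha\beta^{-i}\|
 +\alpha\sum_{|i|\ge T/2}\beta^{-|i|}+6|\gamma|<\frac12.
\end{equation}
Put $\omega=\zeta^{-T}$.

\begin{definition}\label{def:word}
A \emph{word} of length $n$ is an element $c=(c_1,\dots,c_n)$ of $\{0,\pm1\}^n$. Its \emph{partial sums} are
\[
 z_p=\sum_{q=1}^pc_q\omega^q\qquad(0\le p\le n),
\]
so that $z_0=0$, and its \emph{endpoint} is $z_n$. Its \emph{height}, \emph{cost} and \emph{frequency} are
\[
 H(c)=\max_p|z_p|,\qquad
 E(c)=\sum_{p=1}^n|z_p|^2,\qquad
 t_c=\alpha\sum_{q=1}^nc_qB^{n-q}.
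\]
We write $J_c=[t_c-\eta,t_c+\eta]$.
\end{definition}

\begin{proposition}\label{prop:fourier}
The intervals $J_c$ of the words of length $n$ are pairwise disjoint and lie in $[-\alpha B^n,\alpha B^n]$. There is a constant $C_0>0$ such that every word $c$ with $H(c)\le3$, of any length, satisfies
\begin{equation}\label{eq:fourier}
 |\Phi(t)|^2\ge e^{-C_0(1+E(c))}\qquad(t\in J_c).
\end{equation}
\end{proposition}

\begin{proof}
If two words $c,c'$ of length $n$ first differ at position $q$, then $B\ge3$ gives
\[
 |t_c-t_{c'}|\ge\alpha\Bigl(B^{n-q}-2\,\frac{B^{n-q}-1}{B-1}\Bigr)\ge\alpha>2\eta.
\]
Also $|t_c|+\eta\le\frac12\alpha B^n+\frac12\le\alpha B^n$. This proves the first assertion.

Now let $H(c)\le3$, $t\in J_c$ and $j\ge0$. We have
\[
 t_c\beta^{-j}=\sum_{q=1}^nc_q\,\alpha\beta^{i_q},
 \qquad i_q=T(n-q)-j.
\]
The exponents $i_q$ decrease in steps of $T$, and $i_n\le0$. Let $p(j)$ be the number of positive ones. Applying \eqref{eq:reflection} to the first $p(j)$ terms, and using $\zeta^{i_q}=\zeta^{Tn-j}\omega^q$, we get
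\[
 t_c\beta^{-j}\equiv\sum_{q=1}^n\pm c_q\,\alpha\beta^{-|i_q|}
 -2\Re\bigl(\gamma\zeta^{Tn-j}z_{p(j)}\bigr)\pmod{\ZZ}.
\]
Therefore
\begin{equation}\label{eq:pointwise}
 \|t\beta^{-j}\|\le A_j+2|\gamma|\,|z_{p(j)}|,
 \qquad
 A_j:=\eta\beta^{-j}+\sum_{q=1}^n|c_q|\,\|\alpha\beta^{-|i_q|}\|.
\end{equation}
At most one $i_q$ lies in $(-T/2,T/2)$, so $A_j+6|\gamma|\le\theta$ by \eqref{eq:theta}. Thus $A_j<1/2$ and $\|t\beta^{-j}\|\le\theta$ for every $j$.

Next we sum the squares in \eqref{eq:pointwise}. A given value $p\ge1$ equals $p(j)$ for at most $T$ indices $j$, since this requires $0<T(n-p)-j\le T$. Using also $2A_j^2\le A_j$ and $z_0=0$, we obtain
\begin{align*}
 \sum_{j\ge0}\|t\beta^{-j}\|^2
 &\le\sum_{j\ge0}A_j+8|\gamma|^2TE(c)\\
 &\le\Bigl(\eta+\alpha\sum_{q=1}^n|c_q|\Bigr)\sum_{i\in\ZZ}\beta^{-|i|}
   +8|\gamma|^2TE(c).
\end{align*}
Here $\sum_q|c_q|=\sum_q|z_q-z_{q-1}|^2\le4E(c)$, so the total is at most a constant times $1+E(c)$. Finally, since $\theta<1/2$, there is a constant $C$ such that $\cos^2(\pi x)\ge e^{-C\|x\|^2}$ whenever $\|x\|\le\theta$. Taking $x=t\beta^{-j}$ and multiplying over $j$ proves \eqref{eq:fourier}.
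\end{proof}

\section{First returns and words of small cost}\label{sec:returns}

The construction of words uses only that $|\omega|=1$ and that $\omega$ is not a root of unity. Start from $\Delta_0=\ell_0=1$, and define for $k\ge0$
\begin{equation}\label{eq:returns}
\begin{gathered}
 L_k=\min\bigl\{L\ge1:|1-\omega^L|\le\tfrac12\Delta_k^2\bigr\},
 \qquad \delta_k=|1-\omega^{L_k}|,\\
 \Delta_{k+1}=\delta_k\Delta_k,
 \qquad \ell_{k+1}=\ell_k+L_k.
\end{gathered}
\end{equation}
The positive powers of $\omega$ are dense in the circle and different from $1$, so all these numbers exist and are positive.

\begin{lemma}\label{lem:returns}
For every $k\ge0$,
\[
 \Delta_k^{-2}\ge2^{3^k-1},
 \qquad
 \ell_k\le L_k\le16\Delta_k^{-2}.
\]
\end{lemma}

\begin{proof}
The first bound follows by induction from $\Delta_{k+1}\le\Delta_k^3/2$. In particular $\Delta_k\le1$. By the minimality of $L_k$, the points $1,\omega,\dots,\omega^{L_k-1}$ cut the circle into $L_k$ arcs, each longer than $\Delta_k^2/2$. Hence $L_k\Delta_k^2\le4\pi<16$.

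The inequality $L_k\ge\ell_k$ is the case $L=L_k$ of the following statement about integers $L\ge1$:
\begin{equation}\label{eq:late}
 |1-\omega^L|<2\delta_k\quad\Longrightarrow\quad L\ge\ell_k.
\end{equation}
This is trivial for $k=0$. Assume it for $k$, and let $|1-\omega^L|<2\delta_{k+1}$. Since $2\delta_{k+1}\le\Delta_{k+1}^2\le\delta_k$, we have $|1-\omega^L|<\delta_k$, and the minimality of $L_k$ forces $L>L_k$. Moreover,
\[
 |1-\omega^{L-L_k}|\le|1-\omega^L|+\delta_k<2\delta_k.
\]
The induction hypothesis gives $L-L_k\ge\ell_k$, that is, $L\ge\ell_{k+1}$.
\end{proof}

We write concatenation of words as juxtaposition, and $0^d$ for a string of $d$ zeros.

\begin{lemma}\label{lem:words}
For every $k\ge0$ there is a word $W_k$ of length $\ell_k$, with first letter $1$ and endpoint of modulus $\Delta_k$, such that
\[
 H(W_k)\le3-2\Delta_k,\qquad E(W_k)\le121\cdot2^k.
\]
\end{lemma}

\begin{proof}
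The word $W_0=(1)$ has the required properties. Since $L_k\ge\ell_k$, we may define
\[
 W_{k+1}=W_k\,0^{L_k-\ell_k}\,(-W_k).
\]
Let $\mathbf z\in\CC^{\ell_k}$ list the partial sums $z_1,\dots,z_{\ell_k}$ of $W_k$, and let $w=z_{\ell_k}$. The corresponding list for $W_{k+1}$ is
\begin{equation}\label{eq:split}
 \bigl(\mathbf z,\ \underbrace{0,\dots,0}_{L_k-\ell_k},\ -\omega^{L_k}\mathbf z\bigr)
 +\bigl(\underbrace{0,\dots,0}_{\ell_k},\ \underbrace{w,\dots,w}_{L_k}\bigr).
\end{equation}
Its last entry is $(1-\omega^{L_k})w$, which has modulus $\Delta_{k+1}$. The triangle inequality in the maximum norm and in the Euclidean norm gives
\begin{gather*}
 H(W_{k+1})\le H(W_k)+\Delta_k\le3-\Delta_k\le3-2\Delta_{k+1},\\
 \sqrt{E(W_{k+1})}\le\sqrt{2E(W_k)}+\Delta_k\sqrt{L_k}\le\sqrt{2E(W_k)}+4.
\end{gather*}
As $14<10\sqrt2$, the quantity $\sqrt{E(W_k)}+10$ grows by a factor of at most $\sqrt2$ at each step. It starts at $11$, which proves the bound on the cost.
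\end{proof}

\section{Concatenation and the proof of the main theorem}\label{sec:main}

After a copy of $W_k$, a run of about $\Delta_k^{-2}$ zeros has bounded cost. This leaves many positions for the next copy.

\begin{proposition}\label{prop:count}
There is a constant $C_1$ with the following property. For every $k\ge0$ there is an integer $N\ge1$ such that, for all $m\ge1$, at least $2^{(3^k-1)m}$ words of length $mN$ have height at most $3$ and cost at most $C_12^km$.
\end{proposition}

\begin{proof}
By density, there is an integer $R$, independent of $k$, such that the set $\{1,\omega,\dots,\omega^{R-1}\}$ meets every arc of length $2\pi/3$. The same is then true of every rotation of this set. Put
\[
 G=2^{3^k-1},\qquad N=RG+\ell_k.
\]
Lemma~\ref{lem:returns} gives $N\Delta_k^2\le R+16$. Consider the blocks
\[
 0^d\,W_k\,0^{RG-d}\qquad(0\le d<RG).
\]
They have length $N$, and they are distinct because $W_k$ begins with $1$. Let $w$ be the endpoint of $W_k$.

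Suppose that a word of length $n$, possibly empty, has endpoint $z$ with $|z|\le\Delta_k$. Appending the block with index $d$ changes the endpoint to $z'=z+\omega^{n+d}w$. Call $d$ \emph{good} if $|z'|\le\Delta_k$. If $z=0$, every $d$ is good. Otherwise $d$ is good whenever the angle between $\omega^{n+d}w$ and $-z$ is at most $\pi/3$, for then
\[
 |z'|^2\le|z|^2-|z|\Delta_k+\Delta_k^2\le\Delta_k^2.
\]
Thus any $R$ consecutive indices include a good one, and there are at least $G$ good indices.

For a good index, the new partial sums equal $z$ before the copy of $W_k$ and $z'$ after it. At the $p$th letter of the copy, the partial sum has modulus at most $\Delta_k+|z_p|$, where $z_p$ is the $p$th partial sum of $W_k$. By Lemma~\ref{lem:words}, all new partial sums have modulus at most $3$, and the cost increases by at most
\[
 2N\Delta_k^2+2E(W_k)\le C_12^k,\qquad C_1:=2R+274.
\]
Starting from the empty word and appending $m$ blocks with good indices gives at least $G^m$ distinct words of the required kind.
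\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constants $C_0$ and $C_1$ do not depend on $k$, so we can fix $k$ with
\[
 2^{3^k-1}e^{-C_0C_12^k}\ge2.
\]
Take $N$ and the words of length $mN$ from Proposition~\ref{prop:count}, and restrict the integral in \eqref{eq:energy} to their intervals $J_c$. By Proposition~\ref{prop:fourier}, for $0<s<1$ and every $m\ge1$,
\begin{align*}
 I_s(\nu)
 &\ge\kappa_s\cdot2^{(3^k-1)m}\cdot2\eta\cdot
      e^{-C_0(1+C_12^km)}\cdot(\alpha B^{mN})^{s-1}\\
 &\ge2\eta\kappa_se^{-C_0}\alpha^{s-1}\bigl(2B^{-N(1-s)}\bigr)^m.
\end{align*}
Letting $m\to\infty$ shows that $I_s(\nu)=\infty$ whenever $B^{N(1-s)}<2$. Therefore
\[
 D_2(\nu)\le1-\frac{\log2}{N\log B}<1.\qedhere
\]
\end{proof}

The proof rests on the comparison of $3^k$ with $2^k$, and this is where degree four matters. With $g$ pairs of conjugates on the unit circle, the pigeonhole principle guarantees only a return of size $O(\Delta^{2/g})$ within time $\Delta^{-2}$. The exponent $3$ would become $1+2/g$, which exceeds $2$ only for $g=1$.

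We also recover \cite[Corollary~5.3]{CFMZ}.

\begin{corollary}\label{cor:L2}
If $\beta\in(1,2)$ is a quartic Salem number, then $\nu_{\beta^{-1}}$ has no density in $L^2(\RR)$.
\end{corollary}

\begin{proof}
Otherwise $\Phi\in L^2(\RR)$ by Plancherel's theorem. Since also $|\Phi|\le1$, the integral in \eqref{eq:energy} would converge for every $s\in(0,1)$, contrary to Theorem~\ref{thm:main}.
\end{proof}

\end{document}
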